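# Vector Balancing in Thin Convex Sets by Reserving a Few Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rounding of a linear combination of vectors when the rounding error must lie in a symmetric convex set that may have very small, or zero, Gaussian measure. Let $d$ be the mean squared distance from a standard Gaussian vector to the set, known as its Gaussian codimension. We prove that, for vectors of length at most one, all but $(1+\varepsilon)d$ coefficients can be rounded to $\pm1$ while the error stays in a dilate of the set. The dilation depends only on $\varepsilon$, and not on the number of vectors, the dimension or $d$. The count $d$ cannot be lowered. The result contains Banaszczyk's theorem for symmetric sets, and it strengthens the existence statements of the partial coloring method, whose constant-dilation versions leave a fixed proportion of the coefficients unrounded. The proof sets aside a small family of vectors, selected by maximizing a penalized Gaussian measure, and shows that the remaining vectors can be signed in a single step. Consequences for sets of small measure and for rounding under exact linear constraints are also given.

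## 1 Introduction

Many problems in combinatorics, optimization and the design of experiments require a fractional solution to be replaced by an integral one without much change in a list of linear statistics. Examples include coloring set systems, rounding linear programs, and dividing units into treatment groups with similar covariates. Typically some of the statistics tolerate an error, while others must be preserved exactly or almost exactly.

We consider the following general form of the problem. Let $v_1,\dots,v_n\in\mathbb R^m$ have length at most one, let $x^0\in[-1,1]^n$, and let $K\subset\mathbb R^m$ be a symmetric convex set of acceptable errors. We look for $x\in[-1,1]^n$ such that

$$\sum_{i=1}^n (x_i-x_i^0)\,v_i\in CK, \tag{1.1}$$

with a constant dilation $C$ and with as few fractional coordinates as possible.

Two extreme cases are classical. If $K$ is a subspace of codimension $d$, linear algebra leaves at most $d$ fractional coordinates (Beck and Fiala, 1981; Bárány and Grinberg, 1981). If $K$ has Gaussian measure at least $1/2$, the theorem of Banaszczyk (1998) leaves none.

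Between these cases one has the partial coloring method (Spencer, 1985; Gluskin, 1989; Giannopoulos, 1997; Lovett and Meka, 2015; Rothvoss, 2017; Reis and Rothvoss, 2023). It applies to sets of exponentially small measure, but one application with constant dilation leaves a constant proportion of the coordinates fractional. Repeating it until $d$ coordinates remain costs a factor of order $\log(n/d)$ in $C$. Random walks that keep linear constraints while controlling the other errors have also been developed (Bansal and Garg, 2017), and their general bounds contain logarithmic factors as well.

Courtade (2026) recently introduced a parameter that covers both subspaces and sets of large measure. The *Gaussian codimension* of $K$ is

$$\operatorname{cd}(K)=E\operatorname{dist}(Z,K)^2,\qquad Z\sim N(0,I_m). \tag{1.2}$$

For the standard basis of $\mathbb R^n$, he proved that $\operatorname{cd}(K)\le n/9$ allows $n/9000$ coordinates to be rounded when $n$ is large. He also suggested that other arguments based on Gaussian measure should extend to this parameter.

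These works leave a basic question open: is there one theorem, free of $n$ and $m$, that contains both extreme cases? In other words, can (1.1) be achieved with a constant $C$ and only $O(\operatorname{cd}(K))$ fractional coordinates? We are not aware of such a bound even when $\operatorname{cd}(K)$ is replaced by the logarithm of the inverse Gaussian measure of $K$.

We answer the question affirmatively, with the asymptotically sharp count $(1+\varepsilon)\operatorname{cd}(K)$. The method separates the vectors into a few exceptional ones and a regular remainder. The exceptional vectors, which we call the *reserve*, keep fractional coefficients, and this amounts to thickening $K$ by the segments that they generate. For a suitable reserve, the Gaussian measure conditioned on the thickened set is almost invariant under a shift by any remaining vector.

Near-invariance is known to yield signs. This principle is due to Guo, Fang and Lu (2026), and we use the elementary form given by Karingula and Lovett (2026). Our contribution is the choice of the reserve and the proof that its size is controlled by $\operatorname{cd}(K)$. To sharpen the count and to allow any $x^0$, we combine this with the projection argument of Rothvoss (2017), as adapted by Courtade (2026), and with the binary rounding of Lovász, Spencer and Vesztergombi (1986).

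Section 2 constructs the reserve. Section 3 states the main theorem and discusses its sharpness, and Section 4 gives two applications. The proofs are collected in the appendix. We write $|\cdot|$ for the Euclidean norm or the size of a finite set, $\|A\|_F$ for the Frobenius norm, and $\gamma$ for the standard Gaussian measure, with density $\phi$. Symmetric means symmetric about the origin, and $[-u,u]$ is the segment from $-u$ to $u$. The set of fractional coordinates of $x\in[-1,1]^n$ is $F(x)=\{i:|x_i|<1\}$. For a probability density $f$, put

$$\Delta(f,w)=\tfrac12\int|f(y+w)-f(y)|\,dy .$$

## 2 Balancing with a Reserve

### 2.1 Gaussian codimension

The parameter (1.2) stays finite on sets of measure zero, as the following example shows.

**Example 2.1.** A subspace of codimension $d$ has Gaussian codimension $d$. For a unit vector $a$ and $\lambda\ge0$, the slab $\{y:|\langle a,y\rangle|\le\lambda\}$ has Gaussian codimension

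$$E(|Z_1|-\lambda)_+^2\le e^{-\lambda^2/2}.$$

Thus a slab costs at most one, however thin it is. $\square$

We use the following known properties.

**Proposition 2.1** (Courtade, 2026, Proposition 5 and Lemma 6). *Let $K,K_1,\dots,K_r\subset\mathbb R^m$ be nonempty, closed, symmetric and convex.*

*(i) $\operatorname{cd}(K_1\cap\dots\cap K_r)\le\sum_j\operatorname{cd}(K_j)$.*

*(ii) For any linear map $A:\mathbb R^s\to\mathbb R^m$, the preimage $A^{-1}K\subset\mathbb R^s$ satisfies $\operatorname{cd}(A^{-1}K)\le\operatorname{cd}(K)+\|A\|_F^2$.*

*(iii) $\operatorname{cd}(K)\le2\log(1/\gamma(K))$.*

The next proposition explains why $\operatorname{cd}(K)$ acts as a dimension. Shrinking a set by a constant factor can reduce its measure exponentially in $m$. If a copy of $K$ is added back, the loss is exponential only in $\operatorname{cd}(K)$.

**Proposition 2.2.** *Let $D,K\subset\mathbb R^m$ be nonempty, closed, symmetric and convex, and let $a,b>0$ satisfy $a^2+b^2=1$. Then*

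$$\gamma(aD+bK)\ge\gamma(D)\exp\Big(-\frac{b^2}{2a^2}\operatorname{cd}(K)\Big).$$

### 2.2 The reserve

Suppose for now that $\gamma(K)>0$, and set $u_i=v_i/75$. For $J\subset\{1,\dots,n\}$, define the thickened set

$$D_J=2K+\sum_{j\in J}[-u_j,u_j].$$

The reserve is any maximizer

$$\widehat J\in\arg\max_J\Big\{\log\gamma(D_J)-|J|\log\tfrac{13}{12}\Big\}. \tag{2.1}$$

A vector outside $\widehat J$ adds little measure to $D_{\widehat J}$, and this gives near-invariance in its direction. A vector inside $\widehat J$ contributes a definite amount to the rate at which the measure falls when all the segments are shortened. Proposition 2.2 bounds that rate by a multiple of $\operatorname{cd}(K)$.

**Proposition 2.3.** *Suppose that $|v_i|\le1$ for all $i$, and that $K$ is closed, symmetric and convex with $\gamma(K)>0$. Let $f=\phi1_{D_{\widehat J}}/\gamma(D_{\widehat J})$. Then*

$$\Delta(f,6u_i)\le\tfrac13\quad\text{for all }i\notin\widehat J,\qquad\text{and}\qquad|\widehat J|\le35\operatorname{cd}(K).$$

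### 2.3 From the reserve to a coloring

The first conclusion of Proposition 2.3 is the hypothesis of the balancing lemma in Appendix A. The second does not involve $\gamma(K)$, so it survives a passage to sets of measure zero.

**Theorem 2.1.** *Let $K\subset\mathbb R^m$ be nonempty, closed, symmetric and convex, and let $|v_i|\le1$ for all $i$. There is $x\in[-1,1]^n$ such that*

$$|F(x)|\le35\operatorname{cd}(K)\qquad\text{and}\qquad\sum_{i=1}^nx_iv_i\in150K.$$

## 3 Main Results

### 3.1 Assumptions

**Assumption 3.1.** *(i) The set $K\subset\mathbb R^m$ is nonempty, closed, symmetric and convex. (ii) The vectors $v_1,\dots,v_n\in\mathbb R^m$ have length at most one, and $x^0\in[-1,1]^n$.*

No relation between $n$ and $m$ is required. The set $K$ may be unbounded and may have empty interior.

### 3.2 The number of fractional coordinates

The following theorem allows an arbitrary starting point and lowers the factor 35 to $1+\varepsilon$.

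**Theorem 3.1.** *There is an absolute constant $c_0\ge1$ with the following property. Under Assumption 3.1, for every $\varepsilon\in(0,1]$ there is $x\in[-1,1]^n$ such that*

$$|F(x)|\le(1+\varepsilon)\operatorname{cd}(K)\qquad\text{and}\qquad\sum_{i=1}^n(x_i-x^0_i)v_i\in c_0\,\varepsilon^{-4}K.$$

**Remark 3.1.**

1. The factor in front of $\operatorname{cd}(K)$ cannot be less than one. Take $m=n$, $v_i=e_i$, $x^0=0$ and $K=\{y:y_1=\dots=y_d=0\}$. Every solution of (1.1) then has at least $d=\operatorname{cd}(K)$ fractional coordinates.

2. The dilation must grow as $\varepsilon\to0$. Take $m=n$, $v_i=e_i$ and $x^0=0$, and let $K$ be the ball of radius $\varepsilon\sqrt n$, where $\varepsilon<1$. Then $\operatorname{cd}(K)/n\to(1-\varepsilon)^2$. For large $n$, the required count forces at least $\varepsilon n$ coordinates to be $\pm1$. Hence $|x|\ge\sqrt{\varepsilon n}$, and the dilation is at least $\varepsilon^{-1/2}$.

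3. For the standard basis, Theorem 8 of Courtade (2026) requires $\operatorname{cd}(K)\le\kappa n$ with $\kappa<E(|Z_1|-1)_+^2\approx0.15$, and it rounds a small proportion of the coordinates. After a constant dilation, Theorem 3.1 allows every $\kappa<1$ and rounds any proportion below $1-\kappa$. The main gain is in the range $\operatorname{cd}(K)=o(n)$, where the dilation remains bounded.

### 3.3 Sets of small Gaussian measure

When $K$ has positive measure, the number of fractional coordinates can be traded against the dilation.

**Corollary 3.1.** *Suppose that Assumption 3.1 holds and $\gamma(K)\ge e^{-H}$. For every $\lambda>1$ there is $x\in[-1,1]^n$ such that*

$$|F(x)|\le\frac{2H}{\log\lambda}\qquad\text{and}\qquad\sum_{i=1}^n(x_i-x_i^0)v_i\in c_0\lambda K.$$

**Remark 3.2.**

1. With $H=\log2$ and $\lambda=5$, the bound on $|F(x)|$ is less than one. This recovers Banaszczyk's theorem for symmetric sets, up to the constant.

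2. The order $H/\log\lambda$ is optimal for $\lambda\ge2$. Take $m=n$, $v_i=e_i$, $x^0=0$ and $K=[-w,w]^n$ with $w=1/(2c_0\lambda)$. All $n$ coordinates must be fractional, while $\gamma(K)\ge(w/3)^n$, so one may take $H=n\log(6c_0\lambda)$.

## 4 Applications

**Example 4.1** (Individual error budgets). Let $a_1,\dots,a_r\in\mathbb R^m$ be unit vectors, and let $\lambda_1,\dots,\lambda_r\ge0$. Apply Theorem 3.1 to the intersection of the corresponding slabs. By Example 2.1 and Proposition 2.1(i), there is $x\in[-1,1]^n$ with

$$\Big|\Big\langle a_j,\sum_i(x_i-x_i^0)v_i\Big\rangle\Big|\le c_0\varepsilon^{-4}\lambda_j\quad(j\le r),\qquad|F(x)|\le(1+\varepsilon)\sum_{j=1}^re^{-\lambda_j^2/2}.$$

The partial coloring lemma of Lovett and Meka (2015) treats $v_i=e_i$. It assumes that a sum of this type is a small multiple of $n$, and it rounds half of the coordinates. Here the sum itself bounds the number of unrounded coordinates, whatever the value of $n$.

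**Example 4.2** (Exact linear constraints). Let $B$ be any $d\times n$ matrix with columns $b_i$. Let $K_0\subset\mathbb R^m$ be closed, symmetric and convex with $\gamma(K_0)\ge1/2$, and choose $M>\max_i|b_i|$. Apply Theorem 3.1 to the vectors $(v_i,b_i/M)/\sqrt2$ and the set $K_0\times\{0\}$. This set has Gaussian codimension $\operatorname{cd}(K_0)+d\le d+2$. We obtain $x\in[-1,1]^n$ with

$$Bx=Bx^0,\qquad\sum_i(x_i-x_i^0)v_i\in\sqrt2\,c_0\varepsilon^{-4}K_0,\qquad|F(x)|\le(1+\varepsilon)(d+2).$$

Banaszczyk's bound therefore persists under $d$ exact constraints, with almost the number of fractional coordinates that those constraints alone can force.

## 5 Conclusion and Discussion

The Gaussian codimension of a symmetric convex set bounds the number of coefficients that must stay fractional in vector balancing. The bound holds with a dimension-free dilation and is sharp up to a factor $1+\varepsilon$. The coefficients left fractional in the first step are identified by the penalized problem (2.1).

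Our theorem is an existence result. We do not give a polynomial-time algorithm, whereas Banaszczyk's theorem has one (Bansal, Dadush, Garg and Lovett, 2018). We also do not treat nonsymmetric sets, and the optimal dilation is only located between orders $\varepsilon^{-1/2}$ and $\varepsilon^{-4}$.

---

# APPENDIX

## A Signs from a nearly invariant density

The lemma below and its proof follow Karingula and Lovett (2026), who simplified the argument of Guo, Fang and Lu (2026). We include the proof because we need a version for densities.

Equip $\mathbb R^m\times\{0,1\}^k\subset\mathbb R^{m+k}$ with the product of Lebesgue and counting measure. A vector $u\in\mathbb R^m$ is identified with $(u,0)$.

**Lemma A.1.** *Let $f$ be a probability density on $\mathbb R^m\times\{0,1\}^k$ with finite first moment and barycenter $\mu$. Suppose that $f$ vanishes outside a closed convex set $D\subset\mathbb R^{m+k}$. If $u_1,\dots,u_n\in\mathbb R^m$ satisfy $\Delta(f,6u_i)\le1/3$ for all $i$, then there are signs $\epsilon_i\in\{-1,1\}$ such that $\mu+\sum_i\epsilon_iu_i\in D$.*

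*Proof.* We use induction on $n$, for all $k$ simultaneously. The case $n=0$ says that $\mu\in D$.

For $n\ge1$, put $u=u_n$ and define a probability density on $\mathbb R^m\times\{0,1\}^{k+1}$ by

$$g(y,0)=\tfrac12\max\{f(y+3u),f(y-3u)\},\qquad g(y,1)=\tfrac12\min\{f(y+3u),f(y-3u)\}.$$

Sorting two pairs of numbers does not increase the $\ell_1$ distance between them. Hence $\Delta(g,w)\le\Delta(f,w)$ for every $w\in\mathbb R^m$. The barycenter of $g$ is $(\mu,\beta)$, where

$$\beta=\tfrac12\big(1-\Delta(f,6u)\big)\ge\tfrac13.$$

Let $D'$ be the set of pairs $(y,t)$, with $0\le t\le1$, for which there is a number $a$ such that

$$|a|\le3(1-t),\qquad y+(a-3t)u\in D,\qquad y+(a+3t)u\in D.$$

This set is convex. It is closed because $a$ ranges over a compact interval. The density $g$ vanishes outside $D'$: take $a=\pm3$ when $t=0$, and $a=0$ when $t=1$.

By induction there are signs such that $(y,\beta)\in D'$, where $y=\mu+\sum_{i<n}\epsilon_iu_i$. Let $a$ be the corresponding number. If $a\ge0$, then

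$$a-3\beta\le3-6\beta\le1\le a+3\beta,$$

so $y+u\in D$ by convexity. If $a<0$, the same argument gives $y-u\in D$. $\square$

## B Proofs for Section 2

### B.1 Proof of Proposition 2.2

Let $G$ and $W$ be independent standard Gaussian vectors. Let $Y$ be the nearest point of $K$ to $W$, and put $\xi=(b/a)(W-Y)$. Then

$$aG+bW=a(G+\xi)+bY.$$

The left side is standard Gaussian, so $\gamma(aD+bK)\ge P(G+\xi\in D)$. By the symmetry of $D$,

$$P(G+\xi\in D\mid W)=e^{-|\xi|^2/2}\int_D\cosh\langle y,\xi\rangle\,d\gamma(y)\ge e^{-|\xi|^2/2}\gamma(D).$$

Take expectations, apply Jensen's inequality, and use $E|\xi|^2=(b/a)^2\operatorname{cd}(K)$. $\square$

### B.2 A preliminary lemma

For a closed convex set $D$ and a vector $u$, write

$$b(D,u)=\lim_{t\downarrow0}\frac{\gamma(D+t[-u,u])-\gamma(D)}{t}.$$

**Lemma B.1.** *Let $D$ be closed, symmetric and convex with $\gamma(D)>0$, and put $D^+=D+[-u,u]$. The limit above exists, and the following hold.*

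*(i) Both $b(D,u)$ and $b(D^+,u)$ differ from $\gamma(D^+)-\gamma(D)$ by at most $|u|\gamma(D^+)$.*

*(ii) The density $f=\phi1_D/\gamma(D)$ satisfies $2\Delta(f,u)\le b(D,u)/\gamma(D)+|u|$.*

*Proof.* We may assume $u\ne0$. We first show that

$$\int_D|\langle u,y\rangle|\,d\gamma(y)\le|u|\gamma(D). \tag{B.1}$$

By Prékopa's (1973) theorem, the marginal of $f$ in the direction $u/|u|$ is the standard normal density multiplied by an even log-concave function. That function is nonincreasing on $[0,\infty)$. Chebyshev's association inequality then bounds the first absolute moment of the marginal by $E|Z_1|\le1$, which is (B.1). The same bound holds for $D^+$.

Next, decompose $\mathbb R^m$ into the lines $\{z+su:s\in\mathbb R\}$, $z\in u^\perp$. Put $\phi_z(s)=|u|\phi(z+su)$, so that

$$d\gamma=\phi_z(s)\,ds\,dz,\qquad\phi_z'(s)=-\langle u,z+su\rangle\,\phi_z(s).$$

A line meets $D^+$ if and only if it meets $D$. If it meets $D$ in the parameter interval $[\alpha_z,\beta_z]$, it meets $D+t[-u,u]$ in $[\alpha_z-t,\beta_z+t]$. Terms at infinite endpoints are read as zero. Dominated convergence gives

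$$b(D,u)=\int\{\phi_z(\alpha_z)+\phi_z(\beta_z)\}\,dz,\qquad b(D^+,u)=\int\{\phi_z(\alpha_z-1)+\phi_z(\beta_z+1)\}\,dz,$$

where the integrals run over the lines that meet $D$.

The integral of $\phi_z$ over an interval of length one differs from the value at either endpoint by at most the integral of $|\phi_z'|$ over that interval. Apply this to $[\alpha_z-1,\alpha_z]$ and $[\beta_z,\beta_z+1]$, integrate over $z$, and use (B.1) for $D^+$. This proves (i).

The $L^1$ distance between $\phi_z1_{[\alpha_z,\beta_z]}$ and its translate by one is at most its total variation, and hence at most

$$\phi_z(\alpha_z)+\phi_z(\beta_z)+\int_{\alpha_z}^{\beta_z}|\phi_z'(s)|\,ds.$$

Integrating over $z$ and using (B.1) proves (ii). $\square$

### B.3 Proof of Proposition 2.3

Write $J=\widehat J$ and $D=D_J$. All the sets $D_{J'}$ are closed, symmetric and convex, and they have positive measure. Recall that $|u_i|\le1/75$.

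*Vectors outside the reserve.* Let $i\notin J$. By (2.1), $\gamma(D+[-u_i,u_i])\le\frac{13}{12}\gamma(D)$. Lemma B.1 gives

$$2\Delta(f,u_i)\le\frac1{12}+\frac{13}{12}\cdot\frac1{75}+\frac1{75}=\frac19.$$

The triangle inequality then yields $\Delta(f,6u_i)\le6\Delta(f,u_i)\le1/3$.

*Vectors inside the reserve.* Let $j\in J$. By (2.1), $\gamma(D_{J\setminus\{j\}})\le\frac{12}{13}\gamma(D)$. Apply Lemma B.1(i) to $D_{J\setminus\{j\}}$, whose enlargement by $[-u_j,u_j]$ is $D$. We obtain

$$\frac{b(D,u_j)}{\gamma(D)}\ge\frac1{13}-\frac1{75}=\frac{62}{975}. \tag{B.2}$$

*Size of the reserve.* We may assume that $J$ is nonempty. For $t\in(0,\infty)^J$, define

$$\psi(t)=\log\gamma\Big(2K+\sum_{j\in J}t_j[-u_j,u_j]\Big).$$

The set in parentheses is affine in $t$ with respect to Minkowski addition, and $\gamma$ is log-concave. Thus $\psi$ is finite and concave.

Let $p$ be a supergradient of $\psi$ at $\mathbf 1=(1,\dots,1)$. The right derivative of $\psi$ at $\mathbf 1$ in coordinate $j$ is $b(D,u_j)/\gamma(D)$, and it is at most $p_j$. Hence $p_j\ge62/975$ by (B.2), and

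$$\psi(\tfrac35\mathbf 1)\le\psi(\mathbf 1)-\frac25\sum_{j\in J}p_j\le\psi(\mathbf 1)-\frac25\cdot\frac{62}{975}|J|.$$

On the other hand, the convexity of $K$ gives

$$\tfrac35D+\tfrac45K=2K+\tfrac35\sum_{j\in J}[-u_j,u_j].$$

Proposition 2.2 with $a=3/5$ and $b=4/5$ therefore gives

$$\psi(\tfrac35\mathbf 1)\ge\psi(\mathbf 1)-\tfrac89\operatorname{cd}(K).$$

Combining the two bounds,

$$|J|\le\frac{20}{9}\cdot\frac{975}{62}\operatorname{cd}(K)\le35\operatorname{cd}(K).\qquad\square$$

### B.4 Proof of Theorem 2.1

Suppose first that $\gamma(K)>0$. The density $f$ of Proposition 2.3 is even, so its barycenter is zero. Lemma A.1 gives signs $x_i$, $i\notin\widehat J$, such that

$$\sum_{i\notin\widehat J}x_iu_i\in2K+\sum_{j\in\widehat J}[-u_j,u_j].$$

There are therefore $x_j\in[-1,1]$, $j\in\widehat J$, with $\sum_{i=1}^nx_iu_i\in2K$. Multiplying by 75 gives the claim, since $F(x)\subset\widehat J$.

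For general $K$, apply this to the closed $\eta$-neighborhood of $K$. It has positive measure, and its Gaussian codimension is at most $\operatorname{cd}(K)$. Let $\eta\to0$ along a sequence for which the resulting points converge and have the same set of fractional coordinates. The limit has the required properties because $K$ is closed. $\square$

## C Proofs for Section 3

Throughout this section, $d=\operatorname{cd}(K)$, $V$ is the matrix with columns $v_i$, and $c$ denotes an absolute constant.

### C.1 Preliminary lemmas

The first lemma is the projection argument of Rothvoss (2017) and Courtade (2026), applied to a smaller box.

**Lemma C.1.** *Let $0<\delta\le1/4$, and let $\beta\in(0,\delta/4]$ satisfy $\beta\log(e/\beta)\le\delta^2/256$. Let $L\subset\mathbb R^s$ be nonempty, closed, symmetric and convex with $\operatorname{cd}(L)\le(1-\delta)s$, and let $x\in(-1,1)^s$. There is $a\in(16/\delta)L$ such that $x+a\in[-1,1]^s$ and at least one coordinate of $x+a$ is $\pm1$. If $s\ge512/\delta^2$, one can make at least $\beta s/2$ coordinates equal to $\pm1$.*

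*Proof.* If $L$ lies in the ball of radius $R$, then

$$\operatorname{cd}(L)\ge E(|Z|-R)_+^2\ge s-2R\sqrt s,$$

so $R\ge\delta\sqrt s/2$. Hence $L$ contains a vector $y$ with $\max_i|y_i|\ge\delta/4$. The path $x+ty$ first meets the boundary of the cube at some time $t\le8/\delta$. This proves the first claim.

Now let $s\ge512/\delta^2$ and $\eta=\delta/16$. Define

$$Q=\{y:|y_i|\le\eta(1-|x_i|)\text{ for all }i\}.$$

Let $y$ be the nearest point of $L\cap Q$ to $Z\sim N(0,I_s)$, and let $I$ be the set of box constraints that are tight at $y$. By convexity, deleting the other box constraints does not change the nearest point. The set that remains contains $L\cap E_I$, where $E_I=\{a:a_i=0\text{ for }i\in I\}$. Therefore

$$|Z|-\eta\sqrt s\le\operatorname{dist}(Z,L\cap Q)\le\operatorname{dist}(Z,L\cap E_I). \tag{C.1}$$

For a fixed set $I'$ with $|I'|\le\beta s$, Proposition 2.1(i) gives

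$$E\operatorname{dist}(Z,L\cap E_{I'})\le\sqrt{(1-\delta+\beta)s}\le(1-3\delta/8)\sqrt s.$$

The distance is 1-Lipschitz in $Z$. By Gaussian concentration, it exceeds $(1-\delta/4)\sqrt s$ with probability at most $e^{-\delta^2s/128}$. There are at most $(e/\beta)^{\beta s}\le e^{\delta^2s/256}$ such sets. Thus, with probability at least $1-e^{-2}$, all these distances are at most $(1-\delta/4)\sqrt s$.

Chebyshev's inequality for $|Z|^2$ shows that $|Z|\ge(1-\delta/8)\sqrt s$ with probability at least $1-128/(\delta^2s)\ge3/4$. On that event, the left side of (C.1) is at least $(1-3\delta/16)\sqrt s$. The two events intersect, and on their intersection (C.1) forces $|I|>\beta s$.

Both $x+y/\eta$ and $x-y/\eta$ lie in the cube. Each coordinate in $I$ equals $\pm1$ in at least one of them. One of the choices $a=\pm y/\eta$ therefore proves the second claim. $\square$

**Lemma C.2.** *Suppose that Assumption 3.1 holds, $\varepsilon\in(0,1]$, and $x\in[-1,1]^n$ satisfies $|F(x)|\le37d$. There is $x'\in[-1,1]^n$, equal to $x$ outside $F(x)$, such that*

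$$|F(x')|\le(1+\varepsilon)d\qquad\text{and}\qquad V(x'-x)\in c\varepsilon^{-4}K.$$

*Proof.* Put $\delta=\varepsilon/4$. Choose $\beta$ as in Lemma C.1 with $1/\beta\le c\delta^{-2}\log(1/\delta)$.

Suppose that the current fractional set $S$ has size $s>(1+\varepsilon)d$, so that $d\le(1-2\delta)s$. Let $V_S$ consist of the columns indexed by $S$, and define

$$L=\{a\in\mathbb R^S:\sqrt\delta\,V_Sa\in K\}.$$

Since $\|V_S\|_F^2\le s$, Proposition 2.1(ii) gives $\operatorname{cd}(L)\le d+\delta s\le(1-\delta)s$. We may thus apply Lemma C.1 to the coordinates in $S$. The step changes $Vx$ by an element of $16\delta^{-3/2}K$.

Repeat until $s\le(1+\varepsilon)d$. A step with $s\ge512/\delta^2$ multiplies $s$ by at most $1-\beta/2$, so there are at most $1+2\beta^{-1}\log37$ such steps. There are at most $512/\delta^2$ other steps. The total dilation is at most $c\delta^{-7/2}\log(1/\delta)$, which is at most a constant times $\varepsilon^{-4}$. $\square$

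### C.2 Proof of Theorem 3.1

We round one binary digit at a time, as in Lovász, Spencer and Vesztergombi (1986), and carry the exceptional coordinates from each level to the next. For $j\ge0$, let

$$G_j=(-1+2^{1-j}\mathbb Z)\cap[-1,1].$$

Then $G_0=\{-1,1\}$. The cells of $G_j$ have half-length $2^{-j}$, and their midpoints form $G_{j+1}\setminus G_j$.

Suppose first that $x^0\in G_N^n$. We construct $x^{(N)}=x^0,x^{(N-1)},\dots,x^{(0)}$ in the cube so that at most $(1+\varepsilon)d$ coordinates of $x^{(j)}$ lie outside $G_j$. Given $x^{(j+1)}$, perform the following two steps.

1. Apply Theorem 2.1 to the vectors $v_i$ for which $x_i^{(j+1)}\in G_{j+1}\setminus G_j$. Add $2^{-j}$ times the resulting coefficients to those coordinates. The point stays in the cube, and its image under $V$ changes by an element of $150\cdot2^{-j}K$. At most $35d+(1+\varepsilon)d\le37d$ coordinates now lie outside $G_j$.

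2. Each of these coordinates lies in the interior of a cell of $G_j$. Map each such cell affinely onto $[-1,1]$, apply Lemma C.2, and map back. The image under $V$ changes by an element of $c\varepsilon^{-4}2^{-j}K$. At most $(1+\varepsilon)d$ coordinates remain outside $G_j$, and we call the resulting point $x^{(j)}$.

Summing over $j$ and using the convexity of $K$ gives

$$V(x^{(0)}-x^0)\in2(150+c\varepsilon^{-4})K\subset c_0\varepsilon^{-4}K,$$

and $|F(x^{(0)})|\le(1+\varepsilon)d$.

For arbitrary $x^0$, approximate it by points of $G_N^n$ and let $N\to\infty$. Pass to a subsequence along which the solutions converge and have the same set of fractional coordinates. Since $K$ is closed, the limit has the required properties. $\square$

### C.3 Proof of Corollary 3.1

Let $X_t$ have the standard Gaussian law conditioned on $e^tK$. Differentiating $\gamma(e^tK)=\int_Ke^{mt}\phi(e^ty)\,dy$ gives

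$$\frac{d}{dt}\log\gamma(e^tK)=m-E|X_t|^2.$$

Hargé (2004) proved that if a centered vector $X$ has a log-concave density with respect to $\gamma$, then $Eg(X)\le Eg(Z)$ for every convex function $g$. This applies to $X_t$. By Strassen's (1965) theorem, there is a coupling with $E(Z\mid X_t)=X_t$. Since $X_t\in e^tK$,

$$\operatorname{cd}(e^tK)\le E|Z-X_t|^2=m-E|X_t|^2.$$

The left side is nonincreasing in $t$. Integrating over $0\le t\le\log\lambda$ gives

$$\operatorname{cd}(\lambda K)\log\lambda\le\log\gamma(\lambda K)-\log\gamma(K)\le H.$$

Now apply Theorem 3.1 to $\lambda K$ with $\varepsilon=1$. $\square$

## References

Banaszczyk, W. (1998). Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. *Random Structures Algorithms* **12**, 351–360.

Bansal, N., Dadush, D., Garg, S. and Lovett, S. (2018). The Gram–Schmidt walk: a cure for the Banaszczyk blues. *Proc. 50th ACM Symposium on Theory of Computing*.

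Bansal, N. and Garg, S. (2017). Algorithmic discrepancy beyond partial coloring. *Proc. 49th ACM Symposium on Theory of Computing*.

Bárány, I. and Grinberg, V. S. (1981). On some combinatorial questions in finite-dimensional spaces. *Linear Algebra Appl.* **41**, 1–9.

Beck, J. and Fiala, T. (1981). "Integer-making" theorems. *Discrete Appl. Math.* **3**, 1–8.

Courtade, T. A. (2026). Convex-order minorants and Gaussian correlation inequalities. arXiv:2612.29273.

Giannopoulos, A. (1997). On some vector balancing problems. *Studia Math.* **122**, 225–234.

Gluskin, E. D. (1989). Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. *Math. USSR-Sb.* **64**, 85–96.

Guo, S., Fang, E. X. and Lu, J. (2026). Vector balancing and directional total variation. *Preprint*.

Hargé, G. (2004). A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. *Probab. Theory Related Fields* **130**, 415–440.

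Karingula, S. R. and Lovett, S. (2026). An elementary proof of the Komlós conjecture. *Preprint*.

Lovász, L., Spencer, J. and Vesztergombi, K. (1986). Discrepancy of set-systems and matrices. *European J. Combin.* **7**, 151–160.

Lovett, S. and Meka, R. (2015). Constructive discrepancy minimization by walking on the edges. *SIAM J. Comput.* **44**, 1573–1582.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34**, 335–343.

Reis, V. and Rothvoss, T. (2023). Vector balancing in Lebesgue spaces. *Random Structures Algorithms* **62**, 667–688.

Rothvoss, T. (2017). Constructive discrepancy minimization for convex sets. *SIAM J. Comput.* **46**, 224–234.

Spencer, J. (1985). Six standard deviations suffice. *Trans. Amer. Math. Soc.* **289**, 679–706.

Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* **36**, 423–439.
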